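# A direct proof of Fiedorowicz's theorem on symmetric homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Fiedorowicz–Ault isomorphism $HS_*(k[\Gamma])\cong H_*(\Omega\Omega^\infty S^\infty B\Gamma;k)$ by writing down the path-loop fibration of $\Omega^\infty S^\infty B\Gamma$ as a sequence of three categories of finite sets. The proof uses only basic homotopy theory of categories and the Barratt–Priddy–Quillen theorem. We also give short proofs of the other two principal theorems of Ault's paper: the chessboard spectral sequence and the complex computing $HS_0$ and $HS_1$.

## 1. Introduction

Let $k$ be a commutative ring and write $Q=\Omega^\infty S^\infty$.

An *ordered map* is a map of finite sets with a total order on each fibre. Ordered maps compose by concatenating fibres. Let $\Delta S_+$ be the category of finite sets and ordered maps, and $\Delta S$ its full subcategory of nonempty sets. Up to equivalence these are the usual symmetric categories [PR].

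A unital associative $k$-algebra $A$ gives a functor $A^\otimes\colon S\mapsto A^{\otimes S}$. An ordered map acts by multiplying the factors in each fibre in the given order. The *symmetric homology* of $A$ is
$$HS_*(A)=\operatorname{Tor}^{\Delta S}_*(k,A^\otimes).$$

The headline theorem of Ault's paper [A] is the following.

**Theorem 1** ([F], [A, Theorem 2]). *For every group $\Gamma$ and every commutative ring $k$,*
$$HS_*(k[\Gamma])\cong H_*(\Omega QB\Gamma;k).$$

Two further results appear in [A] under the heading "Main Theorem". To state the first, define a complex $Sym^{(p)}_*$ as follows.

- In degree $i$ it is generated by the tensors $w_0\otimes\dots\otimes w_{p-i}$ of nonempty words that together use each of $p+1$ letters once.
- Interchanging adjacent words of lengths $a+1$ and $b+1$ multiplies a tensor by $(-1)^{ab}$.
- The differential is the alternating sum, from left to right, of the ways to cut one word in two.

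The group $\Sigma_{p+1}$ acts by permuting the letters.

**Theorem 2** ([A, Theorem 3]). *Let $A$ be augmented, with augmentation ideal $I$ free over $k$ on a set $X$. Then $HS_*(A)=k\oplus\widetilde{HS}_*(A)$, and there is a convergent spectral sequence*
$$E^1_{p,q}=\bigoplus_{u\in X^{p+1}/\Sigma_{p+1}}H_{p+q}\big(E_*G_u\otimes_{kG_u}Sym^{(p)}_*\big)\ \Longrightarrow\ \widetilde{HS}_{p+q}(A).$$
*Here $G_u$ is the stabilizer of a representative of $u$, and $E_*G_u$ is a free $kG_u$-resolution of $k$.*

Ault writes these summands as the homology of half-smash products. The homology meant is reduced homology, and $Sym_*^{(p)}$ is already a reduced chain complex, so his groups are the ones above.

**Theorem 3** ([A, Theorem 5]). *For every $A$, the groups $HS_0(A)$ and $HS_1(A)$ are the homology in degrees $0$ and $1$ of*
$$0\leftarrow A\xleftarrow{\ \partial_1\ }A^{\otimes3}\xleftarrow{\ \partial_2\ }A^{\otimes4}\oplus A,$$
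*where $\partial_1(a\otimes b\otimes c)=abc-cba$, $\ \partial_2(a)=1\otimes a\otimes1$, and*
$$\partial_2(a\otimes b\otimes c\otimes d)=ab\otimes c\otimes d+d\otimes ca\otimes b+bca\otimes1\otimes d+d\otimes bc\otimes a.$$

### Previous proofs

I know of two routes to Theorem 1.

*The monadic route* is due to Fiedorowicz [F] and Ault [A, §§4–5]. It resolves $\Gamma$ by free monoids and computes the free case. It compares the answer with the little cubes monad $C_\infty$, compatibly with the action of the James monad. It then passes from $C_\infty$ to $Q$ inside a two-sided bar construction, and uses a theorem of Thomason and Fiedorowicz to identify May's delooping with $B\Gamma$. Berest and Ramadoss [BR] have recently given a direct treatment of the resolution and comparison steps, valid for all algebras.

*The $\infty$-categorical route* is the shortest once its foundations are granted. Angelini-Knoll, Merling and Péroux [AMP] identify $\Delta S_+$ with the monoidal envelope of the associative operad, and extend Theorem 1 to loop spaces with twisted group actions. By [ACGMP], or by the general formula of Blans and Linskens [BL], the colimit over this envelope is the free $E_\infty$-algebra on an $E_1$-algebra. Theorem 1 then follows by comparing left adjoints, using the recognition principles for loop spaces and for infinite loop spaces. The work lies in the theory of relative free algebras over $\infty$-operads and in the two recognition principles.

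For Theorems 2 and 3, the only proofs I know are Ault's.

### What is new

The statements are known. The contribution is the proofs.

**Theorem 1.** We construct an explicit homotopy fibre sequence $\mathcal C\to\mathcal T\to\mathcal W$ of ordinary categories. The fibre computes $HS_*(k[\Gamma])$, the base is a standard model of $QB\Gamma$, and $\mathcal T$ is contractible. The contraction comes down to sending a family of words to its set of first letters.

No resolution of $\Gamma$, operad action, free-algebra theorem or comparison of deloopings occurs. The only fact used about $Q$ is the Barratt–Priddy–Quillen theorem for connected spaces. The first route also uses that theorem, and it is a consequence of the recognition principle used in the second.

**Theorem 2.** We keep Ault's filtration. An exact functor replaces the chain-level reduction to epimorphisms in [A, §6], and one equivalence with a face poset replaces the comparisons in [A, §8]. Ault's assumption that $X$ is countable is not needed.

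**Theorem 3.** An induction that deletes one letter replaces the eleven-step rewriting argument of [A, §10].

No result of [A] is assumed. Sections 3, 4 and 5 are independent of one another.

## 2. Standard tools

All finite sets are taken to be hereditarily finite, so that our categories are small. Homotopical terms applied to categories refer to their classifying spaces.

A natural transformation gives a homotopy. Hence a functor with an adjoint is a homotopy equivalence, and a category with an initial or terminal object is contractible. A degreewise weak equivalence of bisimplicial sets is a weak equivalence on diagonals. We also quote four classical results.

**Quillen's Theorem A** [Q, §1]. A functor $p\colon\mathcal X\to\mathcal Y$ is a homotopy equivalence if every comma category $y\downarrow p$ is contractible.

**Quillen's Theorem B** [Q, §1, Corollary to Theorem B]. Suppose $\pi\colon\mathcal X\to\mathcal Y$ is cofibred and all cobase-change functors between its fibres are homotopy equivalences. Then each fibre of $\pi$ is homotopy equivalent to the corresponding homotopy fibre.

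**Thomason's theorem** [T, Theorem 1.2]. The nerve of the Grothendieck construction of a diagram of categories is weakly equivalent to the homotopy colimit of their nerves.

**The Barratt–Priddy–Quillen theorem**, in the form of Barratt and Eccles [BE]. For a pointed set $Y$, let $\mathcal G(Y)$ be the groupoid of finite sequences in $Y\setminus\{*\}$ and the permutations between them. A pointed map acts entrywise, and then base points are deleted. If $X$ is a connected pointed simplicial set, the realization of $[q]\mapsto N\mathcal G(X_q)$ is weakly equivalent to $Q|X|$. (The diagonal of this bisimplicial set is the usual construction $\coprod_n E\Sigma_n\times_{\Sigma_n}X^n/\!\sim$.)

For a functor $F$ from $\mathcal X$ to $k$-modules, the groups $H_*(\mathcal X;F)=\operatorname{Tor}_*^{\mathcal X}(k,F)$ are computed by the standard complex [GZ, Appendix II]
$$C_q(\mathcal X;F)=\bigoplus_{x_0\to\dots\to x_q}F(x_0).$$
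If $F$ is the linearization of a set-valued functor, this is the chain complex of the nerve of its category of elements.

Every $F$ has a resolution by sums of the representable functors $k[\operatorname{Hom}(x,-)]$. So a natural map between exact, sum-preserving functors of $F$, with values in nonnegative chain complexes, is a quasi-isomorphism for all $F$ once it is one for representable $F$.

**Lemma 4.** *For every functor $F$ on $\Delta S_+$, the map $H_*(\Delta S;F)\to H_*(\Delta S_+;F)$ is an isomorphism.*

*Proof.* For $F=k[\operatorname{Hom}(R,-)]$, the map is induced by $R\downarrow\Delta S\to R\downarrow\Delta S_+$. These categories have initial objects, except for $\emptyset\downarrow\Delta S=\Delta S$. That category is contracted by the natural maps $S\to S\sqcup\{*\}\leftarrow\{*\}$. ∎

## 3. Proof of Theorem 1

### Three categories

Call $m\in\Gamma^U$ a *labelling* of $U$. For an ordered map $f\colon U\to V$, let $f_*m$ be the labelling of $V$ obtained by multiplying the labels in each fibre in order. An empty product is $1$.

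**The fibre $\mathcal C$.** Its objects are labelled finite sets $(S,m)$. A morphism $(S,m)\to(S',m')$ is an ordered map $f$ with $f_*m=m'$. This is the category of elements of $S\mapsto\Gamma^S$, so Lemma 4 gives
$$HS_*(k[\Gamma])\cong H_*(B\mathcal C;k).\tag{1}$$

**The base $\mathcal W$.** Its objects are finite sets. A morphism $T\to T'$ is a pair $(j,g)$ consisting of an injection $j\colon T\to T'$ and an element $g\in\Gamma^{T'}$. Composition is
$$(j',g')(j,g)=(j'j,\ g'\cdot j'_*g).$$

**The total category $\mathcal T$.** Its objects are triples $(S,T,m)$, where $S$ and $T$ are finite sets and $m$ labels $S\sqcup T$. We call the elements of $T$ *sinks*. A morphism $(S,T,m)\to(S',T',m')$ is an ordered map $f\colon S\sqcup T\to S'\sqcup T'$ such that

1. every sink maps to a sink and comes first in its fibre;
2. $m'=f_*m$ on $S'$.

Thus ordinary points may merge with each other or fall into sinks, while two sinks never merge. No condition is imposed on the labels of sinks.

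Since $\Gamma$ is a group, a morphism $f$ determines a unique $g\in\Gamma^{T'}$ with $m'=g\cdot f_*m$, where $g$ is extended by $1$ on $S'$. Define
$$\pi\colon\mathcal T\to\mathcal W,\qquad \pi(S,T,m)=T,\qquad\pi(f)=(f|_T,g).$$
For a subsequent morphism $f'$ we have $f'_*(g\cdot f_*m)=f'_*g\cdot f'_*f_*m$, because sinks come first. Hence $\pi$ is a functor.

We show that $\pi$ is a model for the path-loop fibration of $QB\Gamma$. This use of Theorem B follows the pattern of Quillen's proof that "$+=Q$" [G].

### The base

The model of $Q$ in the next lemma is Schlichtkrull's homotopy infinite symmetric product [S].

**Lemma 5.** $B\mathcal W\simeq QB\Gamma$.

*Proof.* The category $\mathcal W$ is the Grothendieck construction of the diagram of groups $T\mapsto\Gamma^T$ on finite sets and injections. By Thomason's theorem,
$$B\mathcal W\simeq\operatorname*{hocolim}_{n\in\mathrm{Inj}}(B\Gamma)^n,$$
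where $\mathrm{Inj}$ is the category of the sets $\{1,\dots,n\}$, $n\ge0$, and injections.

For a pointed set $Y$, the space $\operatorname{hocolim}_{\mathrm{Inj}}Y^n$ is the nerve of the category of finite sequences in $Y$, whose morphisms permute entries and insert base points. Deleting base points is a functor from this category to $\mathcal G(Y)$. It is natural in $Y$. It is also right adjoint to the inclusion, and so is a homotopy equivalence. Apply this in each degree of the nerve of $\Gamma$, and use the Barratt–Priddy–Quillen theorem. ∎

### The fibre

**Lemma 6.** *The homotopy fibre of $\pi$ over $\emptyset$ is homotopy equivalent to $B\mathcal C$.*

*Proof.* In the fibre $\mathcal T_T=\pi^{-1}(T)$, morphisms fix $T$ and satisfy $m'=f_*m$ everywhere. In particular $\mathcal T_\emptyset=\mathcal C$.

A morphism out of $(S,T,m)$ over $(j,g)\colon T\to T'$ factors uniquely as
$$\mathrm{id}\sqcup j\colon\ (S,T,m)\longrightarrow(j,g)_!(S,T,m):=\big(S,\,T',\,g\cdot(\mathrm{id}\sqcup j)_*m\big)$$
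followed by a morphism of $\mathcal T_{T'}$. The fibre of the latter over $t'\in T'$ consists of $t'$ followed by the points of $S$ sent to $t'$. The displayed lifts are closed under composition, so $\pi$ is cofibred.

By Theorem B, it suffices to show that each $(j,g)_!$ is a homotopy equivalence. Let $i_T\colon\mathcal C\to\mathcal T_T$ adjoin the sinks $T$ with labels $1$. We have $(j,g)=(\mathrm{id},g)(j,1)$, the functor $(\mathrm{id},g)_!$ is invertible, and $(j,1)_!\,i_T=i_{T'}$. So it suffices to show that each $i_T$ is a homotopy equivalence.

Let $u\colon\mathcal T_T\to\mathcal C$ turn the sinks into ordinary points: $u(S,T,m)=(S\sqcup T,m)$. The inclusions $S\to S\sqcup T$ form a natural transformation $\mathrm{id}\to u\,i_T$.

The object $i_Tu(S,T,m)$ contains, for each $t\in T$, a new sink $t$ labelled $1$ and an ordinary point $\bar t$ labelled $m(t)$. Map it to $(S,T,m)$ by the identity on $S$ and the fibre $t\bar t$ over $t$. This is a natural transformation $i_Tu\to\mathrm{id}$. Indeed, if a morphism of $\mathcal T_T$ has fibre $tw$ over $t$, then both composites in the naturality square have fibre $t\bar tw$ over $t$, and they plainly agree over ordinary points.

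So $u$ is a homotopy inverse of $i_T$. ∎

### The total category

**Lemma 7.** *$\mathcal T$ is contractible.*

*Proof.* **Step 1: removing the group.** Let $\mathcal P$ be the category of labelled finite sets and partially defined ordered maps. A morphism $(R,r)\to(S,m)$ is a subset $D\subseteq R$ together with an ordered map $\varphi\colon D\to S$ such that $\varphi_*(r|_D)=m$. The empty set is terminal, so $\mathcal P$ is contractible.

Discarding the sinks and the points that fall into them gives a functor $p\colon\mathcal T\to\mathcal P$. Explicitly, $p(S,T,m)=(S,m|_S)$, and $p(f)$ is the restriction of $f$ to $f^{-1}(S')$. By Theorem A, it suffices to contract each category $(R,r)\downarrow p$.

An object of this category is a tuple $x=(S,T,m,\ \varphi\colon D\to S)$. Write $\langle D,T\rangle$ for the object with $S=D$, $\varphi=\mathrm{id}_D$ and all sinks labelled $1$. Let $\mathcal K$ be the full subcategory of these objects.

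A morphism $\langle D_0,T_0\rangle\to x$ exists only if $D\subseteq D_0$. Its part over $S$ must be $\varphi$, and the condition on labels is then automatic. So it amounts to
$$\text{an injection }T_0\to T\quad\text{and an ordered map }D_0\setminus D\to T.\tag{2}$$
These data depend on $x$ only through $D$ and $T$. Hence every morphism from an object of $\mathcal K$ to $x$ factors uniquely through $\varphi\sqcup\mathrm{id}\colon\langle D,T\rangle\to x$. The inclusion of $\mathcal K$ therefore has a right adjoint, and it remains to contract $\mathcal K$.

**Step 2: induction on $|D|$.** Let $\mathcal K_n\subseteq\mathcal K$ be the full subcategory on the objects with $|D|\le n$. Then $\mathcal K_{|R|}=\mathcal K$, and $\mathcal K_0$ has the initial object $\langle\emptyset,\emptyset\rangle$.

For $n\geq1$, let $\mathcal K_n'$ be the full subcategory consisting of $\mathcal K_{n-1}$ and the objects $\langle D,\emptyset\rangle$ with $|D|=n$. We show that both inclusions
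$$\mathcal K_{n-1}\subseteq\mathcal K'_n\subseteq\mathcal K_n$$
are homotopy equivalences.

The second has a right adjoint. Indeed, if $|D|=n$, the only morphism from an object of $\mathcal K_n'$ to $\langle D,T\rangle$ is $\langle D,\emptyset\rangle\to\langle D,T\rangle$.

For the first we use Theorem A. The comma categories under objects of $\mathcal K_{n-1}$ have initial objects. So we need only contract $\mathcal L=\langle D,\emptyset\rangle\downarrow\mathcal K_{n-1}$ when $|D|=n$.

**Step 3: first letters.** By (2), an object of $\mathcal L$ is a finite family $w=(w_t)_{t\in T}$ of words in the alphabet $D$, not all empty, in which no letter occurs twice. A morphism $w\to w'$ is an injection $j\colon T\to T'$ such that each $w_t$ is an initial segment of $w'_{j(t)}$.

Regard a nonempty subset of $D$ as a family of one-letter words, and hence as an object of $\mathcal L$. Let $F(w)\subseteq D$ be the set of first letters of the nonempty words of $w$. A morphism $w\to w'$ forces $F(w)\subseteq F(w')$, so $F$ is a functor $\mathcal L\to\mathcal L$. There are morphisms
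$$w\longleftarrow F(w)\longrightarrow D.$$
They are natural in $w$, because a family of one-letter words has at most one morphism to any given object. So the identity of $\mathcal L$ is homotopic to a constant. ∎

Lemmas 6 and 7 give $B\mathcal C\simeq\Omega B\mathcal W$. By Lemma 5,
$$B\mathcal C\simeq\Omega QB\Gamma.$$
Together with (1), this proves Theorem 1. ∎

## 4. Proof of Theorem 2

**Reduction to surjections.** Let $\mathcal E\subset\Delta S_+$ be the subcategory of surjective ordered maps. For a functor $F$ from $\mathcal E$ to $k$-modules, define a functor on $\Delta S_+$ by
$$F^\sharp(S)=\bigoplus_{J\subseteq S}F(J).$$
An ordered map $f$ acts on the summand $J$ through the surjection $J\to f(J)$. The construction $F\mapsto F^\sharp$ is exact and preserves sums. The summands $J=S$ give a natural map
$$C_*(\mathcal E;F)\to C_*(\Delta S_+;F^\sharp).$$

If $F=k[\mathcal E(R,-)]$, then sorting maps by their images gives $F^\sharp=k[\Delta S_+(R,-)]$. The map above is then induced by $R\downarrow\mathcal E\to R\downarrow\Delta S_+$, and both categories have initial objects. So it is a quasi-isomorphism for representable $F$, and hence for all $F$.

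Expanding $A=k\oplus I$ gives $A^\otimes=(I^\otimes)^\sharp$. By Lemma 4, $HS_*(A)=H_*(\mathcal E;I^\otimes)$. The empty set is an isolated object of $\mathcal E$ and contributes $k$ in degree $0$. The nonempty sets contribute $\widetilde{HS}_*(A)$.

**The filtration.** Filter the chains $S_0\to\dots\to S_q$ of nonempty sets by the condition $|S_0|\le p+1$. This filtration is bounded below and exhaustive, so its spectral sequence converges [W, Theorem 5.5.1].

Fix a set $R$ of $p+1$ letters. Put $\mathcal U=R\downarrow\mathcal E$, and let $\mathcal U'$ be the full subcategory of non-bijections. The relative chain complex $K_*=C_*(\mathcal U,\mathcal U';k)$ has as basis the chains
$$R\xrightarrow{\ \cong\ }S_0\to\dots\to S_q.$$
The group $\Sigma_{p+1}$ permutes this basis freely. Transporting coefficients along the first arrow identifies the $p$-th filtration quotient with
$$K_*\otimes_{k\Sigma_{p+1}}I^{\otimes R}=\bigoplus_{u\in X^{p+1}/\Sigma_{p+1}}(K_*)_{G_u}.$$
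Since $K_*$ is a nonnegative complex of free $kG_u$-modules, the summand $(K_*)_{G_u}$ is quasi-isomorphic to $E_*G_u\otimes_{kG_u}K_*$. It remains to connect $K_*$ to $Sym_*^{(p)}$ by equivariant quasi-isomorphisms.

**The face poset.** Let $\Omega$ be the simplicial complex whose faces are the sets of directed edges on $R$ that form vertex-disjoint directed paths. This is the cycle-free chessboard complex. Its relation to $Sym^{(p)}_*$ was observed in [VZ].

An object of $\mathcal U$ is a family of nonempty words using each letter of $R$ once. Its pairs of consecutive letters form a face of $\Omega$, and every face arises in this way. The face is empty exactly for the objects outside $\mathcal U'$. There is at most one morphism from one object to another, and there is one exactly when the first face is contained in the second.

We thus have an equivariant functor from $\mathcal U$ to the poset of all faces. It is an equivalence of categories, and it restricts to an equivalence from $\mathcal U'$ to the poset of nonempty faces. The nerve of the latter poset is the barycentric subdivision of $\Omega$, and the nerve of the former is the cone on it. So $K_*$ is equivariantly quasi-isomorphic to the oriented chain complex of the pair $(\operatorname{Cone}\Omega,\Omega)$.

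That complex is $Sym_*^{(p)}$. To see this, orient the cone on the face of $w_0\otimes\dots\otimes w_r$ by listing the consecutive pairs from left to right, with the cone point last. Interchanging adjacent words of lengths $a+1$ and $b+1$ changes the orientation by $(-1)^{ab}$. Deleting a consecutive pair cuts a word in two. ∎

## 5. Proof of Theorem 3

For a finite alphabet $R$, let $P_n(R)$ be the free $k$-module on the $(n+1)$-tuples of possibly empty words that together use each letter once. Write $1$ for the empty word. The entries of every symbol below also use each letter of the relevant alphabet exactly once.

The functor $P_n=k[\operatorname{Hom}(-,\{0,\dots,n\})]$ is a projective $\Delta S^{\mathrm{op}}$-module, and $P_n\otimes_{\Delta S}A^\otimes=A^{\otimes(n+1)}$. The formulas of Theorem 3 define natural maps
$$0\leftarrow k\leftarrow P_0(R)\xleftarrow{\partial_1}P_2(R)\xleftarrow{\partial_2}P_3(R)\oplus P_0(R),\tag{3}$$
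where the augmentation sends every word to $1\in k$. This is a complex, since the terms of $\partial_1\partial_2$ cancel in pairs. It suffices to prove that (3) is exact for every nonempty $R$.

Let $Z_R$ be the free module on cyclic words, that is, the quotient of $P_0(R)$ by rotation. Write $(w)$ for the class of $w$. The first lemma is the familiar vanishing of $HC_1$ of a free algebra in multilinear degree.

**Lemma 8.** *Let $L_R$ be generated by symbols $\{x,y\}$ subject to*
$$\{x,y\}=-\{y,x\},\qquad\{xy,z\}=\{x,yz\}+\{y,zx\}.$$
*Then $b\colon L_R\to P_0(R)$, $\{x,y\}\mapsto xy-yx$, is injective with cokernel $Z_R$.*

*Proof.* The claim about the cokernel is clear. Taking $x=y=1$ gives $\{1,z\}=0$, so also $\{z,1\}=0$. Iterating the second relation, for letters $a_j$, gives
$$\{a_1\cdots a_i,\,y\}=\sum_{j=1}^i\{a_j,\ a_{j+1}\cdots a_i\,y\,a_1\cdots a_{j-1}\}.$$
So the symbols $\{a,y\}$ with $a$ a letter generate $L_R$.

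View $\{a,y\}$ as an edge from $ya$ to $ay$, with boundary $b\{a,y\}$. The resulting graph is a disjoint union of directed cycles, one for each cyclic word. A combination of edges with zero boundary is therefore a combination of the sums around these cycles. Each such sum vanishes in $L_R$, by the displayed formula with $y=1$. ∎

**Lemma 9.** *Let $M_R$ be generated by symbols $[x,y,z]$ that change sign when two entries are interchanged, vanish when an entry is empty, and satisfy*
$$[xy,z,w]=[x,yz,w]+[y,zx,w].\tag{4}$$
*Put $c[x,y,z]=(xyz)-(zyx)$. Then $0\to M_R\xrightarrow{c}Z_R\to k\to0$ is exact.*

*Proof.* Substitution shows that $c$ respects the relations. We use induction on $|R|$. For $R=\emptyset$ we have $M_R=0$ and $Z_R=k$.

Let $R=R'\sqcup\{t\}$, and identify $Z_R$ with $P_0(R')$ by $(wt)\leftrightarrow w$. There is a map $L_{R'}\to M_R$ given by $\{x,y\}\mapsto[x,y,t]$, and its composite with $c$ is $b$. Let $\overline M$ be the cokernel of this map. By Lemma 8, $c$ has the same kernel and cokernel as the induced map
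$$\bar c\colon\overline M\to Z_{R'},$$
which applies $c$ and then deletes $t$.

In $\overline M$, a symbol with an entry equal to $t$ is zero. So (4) with $y=t$ gives $[xt,z,w]=[x,tz,w]$. By antisymmetry, $t$ can be moved between the end of any entry and the start of any other. Moving it twice gives
$$[xt,y,z]=[x,yt,z]=[x,y,zt].$$

Call this element $\sigma[x,y,z]$. It satisfies the relations of $M_{R'}$: in each relation, attach $t$ to an entry that plays no part. So we obtain a map $\sigma\colon M_{R'}\to\overline M$. It is surjective, because every generator of $\overline M$ is, up to sign, of the form
$$[xty,z,w]=[xt,yz,w]+[y,zxt,w].$$

Finally, $\bar c\sigma$ is the map $c$ for $R'$. By induction it is injective, with image the kernel of the augmentation. Since $\sigma$ is surjective, the same holds for $\bar c$, and hence for $c$. ∎

*Exactness of (3).* Let $N=\operatorname{coker}\partial_2$. It is generated by symbols $[x,y,z]$ subject to $[1,x,1]=0$ and
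$$[xy,z,w]+[w,zx,y]+[yzx,1,w]+[w,yz,x]=0.\tag{5}$$
Put $\{x,y\}=[1,x,y]$. As in the opening steps of [A, §10], we set variables in (5) equal to $1$. Each line of the table uses the preceding ones.

| Variables set to $1$ | Consequence |
|---|---|
| $x,y,w$ | $[z,1,1]=0$ |
| $x,z,w$ | $[1,1,y]=0$ |
| $z,w$ | $\{x,y\}=-\{y,x\}$ |
| $x,w$ | $[y,z,1]=\{y,z\}$ |
| $x,y$ | $[z,1,w]=\{z,w\}$ |
| $y$ | $[x,z,w]=-[w,z,x]$ |

Relation (5) now reads
$$[xy,z,w]=[x,yz,w]+[y,zx,w]-\{yzx,w\}.\tag{6}$$

Taking $w=1$ in (6) shows that the span $L\subseteq N$ of the elements $\{x,y\}$ is a quotient of $L_R$. By Lemma 8, $\partial_1$ maps $L$ isomorphically onto the kernel of $P_0(R)\to Z_R$.

In $N/L$, symbols with an empty entry vanish and (6) becomes (4). Taking $z=1$ gives $[x,y,w]=-[y,x,w]$. With the last line of the table, this gives full antisymmetry. So $N/L$ is a quotient of $M_R$. By Lemma 9, $\partial_1$ maps $N/L$ isomorphically onto the kernel of $Z_R\to k$.

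Hence $\partial_1$ maps $N$ isomorphically onto the kernel of $P_0(R)\to k$. This proves that (3) is exact, and Theorem 3 follows. ∎
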